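\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{conj}{Wright's conjecture}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Wright's conjecture]{Wright's conjecture: phase retrieval\\ from two unitary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Phase retrieval, Pauli problem, real multiplier, lacunary series}
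\subjclass[2020]{42A38, 42A55, 47B15, 81P18}

\begin{document}

\begin{abstract}
We construct a unitary operator $U$ on $L^2(\R^d)$ such that $|f|$ and $|Uf|$ determine every function $f$ up to a unimodular constant. This proves Wright's conjecture, with one measurement to spare. For each self-adjoint operator on a separable infinite-dimensional Hilbert space, we also find the least number of its unitary copies needed to determine a state.
\end{abstract}

\maketitle

\section{Introduction}

Let $L^2=L^2(\R^d)$ be the complex Lebesgue space, and let
$$\F f(\xi):=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}\,dx$$
be the Fourier transform on it. Unitary operators $U_1,\dots,U_k$ on $L^2$ are said to {\it do phase retrieval} if the equalities
$$|U_jf|=|U_jg|\quad\text{a.e.},\qquad j=1,\dots,k,$$
hold only when $g=cf$ for a constant $c$ with $|c|=1$. In quantum mechanics, $|f|^2$ and $|\F f|^2$ are the distributions of position and momentum, and Pauli \cite{Pau} asked whether they determine the state. They do not; see \cite{CH,Vog}. A conjecture attributed to R.~Wright, which goes back to Vogt's 1978 paper \cite{Vog}, proposes that a third measurement can supply what is missing. It is usually stated as follows (see \cite{Jam,GKR,JR}).

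\begin{conj} There is a unitary operator $U$ on $L^2$ such that $I$, $\F$ and $U$ do phase retrieval.
\end{conj}

To our knowledge, the conjecture has remained open. We prove it, and we show that the Fourier transform can be left out: for a suitable $U$, the pair $I,U$ already does phase retrieval. This pair also determines mixed states. The operator $U$ is explicit, and may be taken arbitrarily close to the identity.

Earlier results point the other way. In finite dimensions, the work of several authors, among them \cite{MP,HMW,Jam}, gives the following statement; see \cite{CHST2} for a full account.

\begin{tha} Let $N=3$ or $N\ge5$. There are four orthonormal bases of $\C^N$ such that the moduli of a vector's coordinates in these bases determine it up to a unimodular constant. No three bases have this property.
\end{tha}

On the line, a natural candidate for $U$ is a fractional Fourier transform. Jaming \cite{Jam} used such transforms to obtain uniqueness in special classes, for instance among finite combinations of Hermite functions. For the whole space, Carmeli, Heinosaari, Schultz and Toigo \cite{CHST1} proved the next result.

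\begin{thb} No three fractional Fourier transforms do phase retrieval on $L^2(\R)$.
\end{thb}

The closest positive results we know for all of $L^2$ give up unitarity. Jaming and Rathmair \cite{JR} recover $f\in L^2(\R)$ from $|\F(m_jf)|$, $j=1,2,3$, where the masks $m_j$ are polynomial multiples of a Gaussian. Also, $L^2$ has infinite-dimensional closed subspaces whose elements are determined by their moduli (see \cite{FOPT}), so a single non-surjective isometry suffices.

Our problem has a counterpart in the geometry of subspaces of $L^1$. Since de Leeuw and Rudin \cite{dLR}, extremality of a unit vector $p$ in such a subspace has been tested by asking whether some nonconstant bounded {\it real multiplier} $h$ keeps $q=ph$ in the subspace. Dyakonov \cite{Dy} made this test effective for polynomials with spectral gaps. Starting from the identity $p\ov q=\ov pq$, he arrived at a linear system whose equations are indexed by the forbidden frequencies. The point $p$ is extreme exactly when the system has only the trivial solutions, and this fails if there are too few equations.

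The same question governs phase retrieval. Write $f=u+iv$ and $g=u-iv$, with $u$ and $v$ complex-valued. Then $|f|=|g|$ and $|Uf|=|Ug|$ if and only if
\begin{equation}\label{eqn:realratio}
u\ov v=\ov uv\qquad\text{and}\qquad Uu\cdot\ov{Uv}=\ov{Uu}\cdot Uv.
\end{equation}
We are thus asking whether two elements of the graph of $U$ can have a nonconstant real ratio. For example, the functions $u=e^{-\pi x^2}$ and $v=(4\pi x^2-1)u$ satisfy $\F v=(1-4\pi\xi^2)\F u$, which answers Pauli's question.

We use this reformulation for our negative results, which are obtained by exhibiting a multiplier. For the main positive result, we read \eqref{eqn:realratio} as a linear system, indexed by frequencies, for the unknown operator $u\otimes v-v\otimes u$. (Here and below, $u\otimes v$ is the map $w\mapsto\langle w,v\rangle u$.) We keep only the frequencies $2^n$, and we build $U$ from a lacunary series so that the $n$th equation isolates one coordinate of the unknown, up to a small error.

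The main difficulty is that $f$ has no regularity at all. The coordinate we are after enters the $n$th equation with a tiny weight, and the high frequencies of $f$ might conceal it. Nor can $U$ smooth them out, since it is onto. We therefore arrange for the first $n-1$ terms of the series to commute {\it exactly} with modulation by $2^n$. Their contribution then cancels when the two measurements are subtracted, whatever $f$ is.

Two ideas from optics stand behind the construction: storing information on a carrier frequency \cite{TIK}, and reading the phase from the change of intensity under a short evolution \cite{Tea}.

Section 2 contains the construction and the main theorem. Section 3 treats general self-adjoint operators and shows, in particular, that the number four in Theorem A drops to three in infinite dimensions. Four lemmas are gathered in Section 4, and the proofs occupy Sections 5 and 6.

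Our results leave some questions open. Can the third measurement in Wright's conjecture be given by an orthonormal basis, or by $f\mapsto\F(mf)$ with $|m|=1$? And can three unitary measurements allow uniformly stable recovery? We show below that two never do.

\section{Two measurements: construction and examples}

Let $K\ne\{0\}$ be a separable Hilbert space. We work in $L^2(\R;K)$, which covers $L^2(\R^d)$ if we take $K=L^2(\R^{d-1})$, or $K=\C$ when $d=1$. For $a,b\in\R$, put
$$T_af(x):=f(x-a),\qquad M_bf(x):=e^{2\pi ibx}f(x),$$
so that
\begin{equation}\label{eqn:weyl}
T_aM_b=e^{-2\pi iab}M_bT_a.
\end{equation}
An operator on $K$ acts on $L^2(\R;K)$ pointwise, and it commutes with $T_a$ and $M_b$. Fix a countable set $\SSS$ of unitary operators on $K$ whose linear span is weak* dense in $B(K)$. Any countable strongly dense subset of the unitary group will do; for $K=\C$ we take $\SSS=\{1\}$.

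Let $(\alpha_n,b_n,S_n)$, $n\ge1$, be a sequence in $\Q\times\Q\times\SSS$ in which every triple occurs infinitely often. For each $n$, choose a number $a_n$ such that
\begin{equation}\label{eqn:an}
2^{n+1}a_n\ \text{is an odd integer}\qquad\text{and}\qquad|a_n-\alpha_n|\le2^{-n-1}.
\end{equation}
We define the unitary operators
$$Z_n:=M_{2^n},\qquad W_n:=M_{b_n-2^n}T_{a_n}S_n,$$
and the self-adjoint operator
\begin{equation}\label{eqn:defh}
H:=\sum_{n=1}^\infty\frac1{n!}\left(W_n+W_n^*\right).
\end{equation}
Note that $\|H\|\le2(e-1)<4$.

\begin{thm}\label{thm:main} Let $0<|t|\le\frac14$ and $U=e^{itH}$. If $Q$ is a trace class operator on $L^2(\R;K)$ and
\begin{equation}\label{eqn:system}
\tr\left(QU^*Z_nU\right)=\tr\left(QZ_n\right),\qquad n=1,2,\dots,
\end{equation}
then $Q=0$.
\end{thm}

For $f\in L^2(\R^d)$, we have
$$\tr\big((f\otimes f)(U^*Z_nU-Z_n)\big)=\int_{\R^d}e^{2\pi i2^nx_1}\left(|Uf|^2-|f|^2\right)dx.$$
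Applying the theorem to $Q=f\otimes f-g\otimes g$, and noting that $\|U-I\|<4|t|$, we obtain the next statement.

\begin{cor}\label{cor:wright} For every $d\ge1$ and $\eps>0$, there is a unitary operator $U$ on $L^2(\R^d)$ with $\|U-I\|<\eps$ such that $I$ and $U$ do phase retrieval. In particular, Wright's conjecture is true.
\end{cor}

Only a small part of the data is used: a lacunary sequence of Fourier coefficients of the single function $|Uf|^2-|f|^2$. The proof also yields a reconstruction formula, namely \eqref{eqn:reconstruct} below.

One measurement is clearly not enough. With two, there are restrictions on $U$, and recovery is necessarily unstable.

\begin{prop}\label{prop:limits} Let $U$ be any unitary operator on $L^2(\R^d)$.
\par{\rm (a)} If $U-I$ is compact, or if $\|U-\F\|<\frac13$, then $I$ and $U$ do not do phase retrieval.
\par{\rm (b)} There are orthonormal pairs $f_n,g_n$ in $L^2(\R^d)$ with $|f_n|=|g_n|$ and $\big\||Uf_n|-|Ug_n|\big\|_2\to0$.
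\end{prop}

We now record two features of the operator in Theorem \ref{thm:main}.

\begin{exmp} Let $K=\C$, and order the triples so that $|\alpha_n|\le n$ and $|b_n|\le n$. Each $W_n$ is a time-frequency shift. It is an isometry of every $L^p(\R)$, and with respect to the norm
$$\sum_{j+l\le k}\big\|x^jf^{(l)}\big\|_2$$
its norm, like that of $W_n^*$, is at most $C_k2^{kn}$. The series \eqref{eqn:defh} therefore converges in each of the corresponding operator norms. Hence $U$ is an automorphism of every $L^p(\R)$ and of the Schwartz class.
\end{exmp}

\begin{exmp} For the same $U$, consider the norm $\|f\|_1+\|Uf\|_1$ on $L^1(\R)\cap L^2(\R)$. Equality in the triangle inequality for $u$ and $v$ forces $u\ov v\ge0$ and $Uu\cdot\ov{Uv}\ge0$, which implies \eqref{eqn:realratio}. By Corollary \ref{cor:wright} and Lemma \ref{lem:multiplier} below, $u$ and $v$ are then linearly dependent over $\R$. So every point of the unit sphere is extreme for this norm.
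\end{exmp}

\section{General observables: criterion and examples}

Let $\HH$ be a separable infinite-dimensional complex Hilbert space, and let $A_1,\dots,A_k$ be self-adjoint operators on it, not necessarily bounded. Write $\mathcal P$ for the collection of all their spectral projections. We say that $A_1,\dots,A_k$ {\it determine pure states} if
$$\langle Pf,f\rangle=\langle Pg,g\rangle\quad\text{for all }P\in\mathcal P$$
implies that $g=cf$ with $|c|=1$. They {\it determine all states} if the only trace class operator $Q$ with $\tr(QP)=0$ for all $P\in\mathcal P$ is $Q=0$. The second property, also called informational completeness, implies the first.

These notions include the one from Section 1. Indeed, let $X$ be multiplication by an injective real Borel function on $\R^d$. Then $U_1,\dots,U_k$ do phase retrieval if and only if the operators $U_j^*XU_j$ determine pure states.

By a {\it copy} of a self-adjoint operator $A$ we mean an operator $V^*AV$ with $V$ unitary. Let $\kappa(A)$ be the least number of copies of $A$ that determine pure states, with $\kappa(A)=\infty$ if no finite number does.

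\begin{thm}\label{thm:observables} Let $A$ be a self-adjoint operator on $\HH$.
\par{\rm (a)} If $A$ has no eigenvalues, then $\kappa(A)=2$.
\par{\rm (b)} If $A$ has an eigenvalue and its spectrum is infinite, then $\kappa(A)=3$.
\par{\rm (c)} If the spectrum of $A$ is finite, then $\kappa(A)=\infty$.
\par In cases {\rm (a)} and {\rm (b)}, the $\kappa(A)$ copies can be chosen to include $A$ and to determine all states, with the unitary operators involved arbitrarily close to $I$. If $A$ has an eigenvalue, then there is no self-adjoint $B$ such that $A$ and $B$ determine pure states.
\end{thm}

Thus an observable can be completed by a single other observable if and only if it has no eigenvalues. The negative parts of the theorem are elementary, and are close to the necessary conditions for informational completeness discussed by Busch and Lahti \cite{BL}.

Taking $A$ to be diagonal with distinct eigenvalues, we get the infinite-dimensional counterpart of Theorem A.

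\begin{cor}\label{cor:bases} There are three orthonormal bases of $\HH$ such that the moduli of a vector's coordinates in these bases determine it up to a unimodular constant. Moreover, a trace class operator with zero diagonal in all three bases is zero. No two bases have either property.
\end{cor}

By comparison, a count of parameters shows that at least $N+1$ bases are needed to determine all states in $\C^N$.

\begin{exmp} Let $\HH=L^2(\R^3;\C^2)$, the state space of a particle with spin, and let $A$ be multiplication by $x_1$. This operator has infinite multiplicity and does not act on the spin. Still, it has no eigenvalues, so $A$ and one copy of it determine all states.
\end{exmp}

\begin{exmp} Let $A=-d^2/dx^2+x^2$ on $L^2(\R)$. The spectrum of $A$ is simple and discrete. No single observable completes $A$, even for pure states, whereas two further copies of $A$ complete it for all states.
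\end{exmp}

\section{Preliminaries}

The first lemma is our version of the multiplier criteria in \cite[Lemmas 4.1 and 4.2]{Dy}. For frames, an equivalent criterion is well known; see \cite{BCMN}.

\begin{lem}\label{lem:multiplier} For self-adjoint operators $A_1,\dots,A_k$, the following conditions are equivalent.
\par{\rm (i.1)} They do not determine pure states.
\par{\rm (ii.1)} There are vectors $u,v$, linearly independent over $\R$, such that $\langle Pu,v\rangle$ is real for every $P\in\mathcal P$.
\par In particular, {\rm (i.1)} holds if there are a vector $u$ and bounded real Borel functions $h_j$ such that the vectors $h_j(A_j)u$ all coincide and are not multiples of $u$.
\end{lem}

\begin{proof} Any two vectors can be written as $f=u+iv$ and $g=u-iv$. For an orthogonal projection $P$, we then have
$$\langle Pf,f\rangle-\langle Pg,g\rangle=4\,\mathrm{Im}\,\langle Pu,v\rangle.$$
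Also, the relation $g=e^{2i\varphi}f$ with $\varphi\in\R$ is equivalent to $(\sin\varphi)u+(\cos\varphi)v=0$. This proves the equivalence. For the last assertion, let $v$ be the common value of $h_j(A_j)u$. If $P$ is a spectral projection of $A_j$, then $h_j(A_j)P$ is self-adjoint, and so $\langle Pu,v\rangle$ is real.
\end{proof}

We shall produce multipliers from pairs of projections. The facts we need belong to the classical theory in \cite{Hal}.

\begin{lem}\label{lem:twoproj} Let $P$ and $R$ be orthogonal projections.
\par{\rm (a)} If $PR\ne RP$, then the spectrum of $P-R$ contains a point $\la$ with $0<|\la|<1$.
\par{\rm (b)} If $\la\in\R\setminus\{0\}$, $\|u_n\|=1$ and $(P-R-\la)u_n\to0$, then $\|Pu_n\|^2\to(1+\la)/2$.
\par In particular, if $(P-R)u=\la u$ with $u\ne0$ and $0<|\la|<1$, then $Pu$ is not a multiple of $u$.
\end{lem}

\begin{proof} The spectrum of $P-R$ lies in $[-1,1]$. If it lies in $\{0,\pm1\}$, then
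$$0=(P-R)^3-(P-R)=RPR-PRP.$$
Put $C=PRP=RPR$. Then $CP=CR=C$, whence
$$(PR-RP)^*(PR-RP)=2C-CP-CR=0.$$
This proves (a). For (b), put $p_n=\|Pu_n\|^2$. Since $Ru_n=Pu_n-\la u_n+o(1)$, the identity $\|Ru_n\|^2=\langle Ru_n,u_n\rangle$ becomes
$$p_n-2\la p_n+\la^2=p_n-\la+o(1),$$
and (b) follows. In the last assertion, we get $0<\|Pu\|<\|u\|$ from (b), whereas $P$ has no eigenvalues other than $0$ and $1$.
\end{proof}

The remaining two lemmas are standard.

\begin{lem}\label{lem:total} Let $Q$ be a trace class operator on $L^2(\R;K)$. If $\tr(QM_bT_aS)=0$ for all $a,b\in\Q$ and $S\in\SSS$, then $Q=0$.
\end{lem}

\begin{proof} By continuity, the hypothesis extends to all $a,b\in\R$ and $S\in B(K)$. By \eqref{eqn:weyl}, the operators $M_bT_aS$ span a unital $*$-algebra. An operator in its commutant commutes with $B(K)$, so it is induced by an operator on $L^2(\R)$. The latter commutes with all modulations, so it is a multiplication operator. It also commutes with all translations, so it is a scalar. By von Neumann's bicommutant theorem, the algebra is weak* dense. Hence $Q=0$.
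\end{proof}

\begin{lem}\label{lem:model} Suppose that $A$ is self-adjoint on $\HH$ and has no eigenvalues. Then there are a separable Hilbert space $K$, a unitary operator $J:\HH\to L^2(\R;K)$ and a real Borel function $\psi$ such that
$$J^*M_bJ=e^{2\pi ib\psi(A)},\qquad b\in\R.$$
\end{lem}

\begin{proof} By spectral multiplicity theory, we may take $A$ to be multiplication by the independent variable on a countable sum $\bigoplus_mL^2(\mu_m;K_m)$. Here the $K_m$ are separable Hilbert spaces, and the $\mu_m$ are probability measures carried by disjoint Borel sets $\Omega_m\subset\R$. These measures have no atoms, because $A$ has no eigenvalues.

The distribution function of $\mu_m$ is therefore an isomorphism, modulo null sets, onto $(0,1)$ with Lebesgue measure. Composing it with a diffeomorphism of $(0,1)$ onto $\R$, we get a Borel map $\psi_m$. A change of variable gives a unitary operator from $L^2(\mu_m;K_m)$ onto $L^2(\R;K_m)$ that turns multiplication by $e^{2\pi ib\psi_m}$ into $M_b$. Let $J$ be the direct sum of these operators, let $K=\bigoplus_mK_m$, and let $\psi=\psi_m$ on $\Omega_m$.
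\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:limits}}

\noindent{\it Proof of Theorem \ref{thm:main}.} We begin by computing the commutator $[Z_n,H]=Z_nH-HZ_n$. By \eqref{eqn:weyl},
$$W_jZ_n=e^{-2\pi i2^na_j}Z_nW_j.$$
According to \eqref{eqn:an}, the number $2^na_j$ is an integer when $j<n$, and half an odd integer when $j=n$. Thus $Z_n$ commutes with $W_j$ for $j<n$ and anticommutes with $W_n$. Since the $W_j$ are unitary, the same relations hold for their adjoints. It follows that
\begin{equation}\label{eqn:comm}
[Z_n,H]=\frac2{n!}Z_n\left(W_n+W_n^*\right)+\sum_{j>n}\frac1{j!}\left[Z_n,W_j+W_j^*\right].
\end{equation}
The last sum has norm at most
$$4\sum_{j>n}\frac1{j!}\le\frac4{n\cdot n!}.$$

Put $G_n:=Z_nW_n=M_{b_n}T_{a_n}S_n$. This unitary operator also anticommutes with $Z_n$, so
$$Z_nW_n^*=Z_nG_n^*Z_n=-Z_n^2G_n^*.$$
Hence \eqref{eqn:comm} takes the form
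\begin{equation}\label{eqn:commbis}
\frac{n!}2[Z_n,H]=G_n-Z_n^2G_n^*+D_n,\qquad\|D_n\|\le\frac2n.
\end{equation}

Now fix $(a,b,S)\in\Q\times\Q\times\SSS$ and put $G:=M_bT_aS$. Let $n\to\infty$ through the infinite set
$$\mathcal N:=\{n:\,(\alpha_n,b_n,S_n)=(a,b,S)\}.$$
Then $a_n\to a$ by \eqref{eqn:an}, so $G_n\to G$ and $G_n^*\to G^*$ strongly. For $f,g\in L^2(\R;K)$, we have
$$\langle Z_n^2G_n^*f,g\rangle=\int_\R e^{2\pi i2^{n+1}x}\langle G^*f(x),g(x)\rangle_K\,dx+o(1),$$
which tends to $0$ by the Riemann--Lebesgue lemma. The operators in \eqref{eqn:commbis} thus converge to $G$ in the weak operator topology. Their norms are at most $4$, and consequently
\begin{equation}\label{eqn:weaklim}
\lim_{n\in\mathcal N}\frac{n!}2\tr\big(Y[Z_n,H]\big)=\tr(YG)
\end{equation}
for every trace class operator $Y$.

Next we pass from $H$ to $U$. Differentiating $e^{-isH}Z_ne^{isH}$ with respect to $s$, we find that
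\begin{equation}\label{eqn:duhamel}
U^*Z_nU-Z_n=i\int_0^te^{-isH}[Z_n,H]e^{isH}\,ds.
\end{equation}
Given a trace class operator $Q$, define
$$Q_t:=\frac1t\int_0^te^{isH}Qe^{-isH}\,ds.$$
The integrand is continuous in the trace norm $\|\cdot\|_{\rm tr}$, so $Q_t$ is of trace class. From \eqref{eqn:duhamel} we get
$$\tr\big(Q(U^*Z_nU-Z_n)\big)=it\,\tr\big(Q_t[Z_n,H]\big).$$
Applying \eqref{eqn:weaklim} with $Y=Q_t$ now yields
\begin{equation}\label{eqn:reconstruct}
\tr\left(Q_tM_bT_aS\right)=\lim_{n\in\mathcal N}\frac{n!}{2it}\tr\big(Q(U^*Z_nU-Z_n)\big).
\end{equation}

If $Q$ satisfies \eqref{eqn:system}, the right-hand side of \eqref{eqn:reconstruct} vanishes for every triple $(a,b,S)$. Lemma \ref{lem:total} then shows that $Q_t=0$. Finally,
$$\left\|e^{isH}Qe^{-isH}-Q\right\|_{\rm tr}\le2|s|\,\|H\|\,\|Q\|_{\rm tr},$$
and averaging over $s$ gives
$$\|Q\|_{\rm tr}=\|Q_t-Q\|_{\rm tr}\le|t|\,\|H\|\,\|Q\|_{\rm tr}.$$
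Since $|t|\,\|H\|<1$, we conclude that $Q=0$. \qed

\medskip\noindent{\it Proof of Proposition \ref{prop:limits}.} Call $P$ a {\it cutoff} if it is multiplication by the indicator of a measurable subset of $\R^d$. Let $P$ and $P'$ be cutoffs and let $R=U^*P'U$. If $(P-R)u=\la u$ with $\la$ real, then
$$Pu=(R+\la)u.$$
By Lemma \ref{lem:multiplier}, phase retrieval fails as soon as $Pu$ is not a multiple of $u$. By Lemma \ref{lem:twoproj}, this is the case whenever $u\ne0$ and $0<|\la|<1$.

(a) Suppose that $U-I$ is compact. Let $P$ be the cutoff of a half-space and let $R=U^*PU$, so that $P-R$ is compact. If $P$ and $R$ do not commute, the point $\la$ from Lemma \ref{lem:twoproj}(a) is an eigenvalue, and we are done.

If they commute, then $P-PR$ and $R-PR$ are compact projections and hence have finite rank. Since $P$ and $I-P$ have infinite rank, the projections $PR$ and $(I-P)(I-R)$ are nonzero. Pick nonzero vectors $u_1$ and $u_0$ in their respective ranges, and put $u=u_1+u_0$. Then $Pu=Ru=u_1$, and this is not a multiple of $u$.

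Now suppose that $\|U-\F\|<\frac13$. Let $P$ be the cutoff of the ball $\{|x|<r\}$. The operator $P\F P$ is Hilbert--Schmidt and depends continuously on $r$ in the Hilbert--Schmidt norm. Its operator norm tends to $0$ as $r\to0$ and to $1$ as $r\to\infty$. Choose $r$ so that $\|P\F P\|=\frac23$. Then $\sigma:=\|PUP\|$ lies in $(\frac13,1)$, while the essential norm of $PUP$ is less than $\frac13$. With $R=U^*PU$, it follows that $\sigma^2$ is an eigenvalue of
$$(PUP)^*(PUP)=PRP.$$
Let $\varphi=P\varphi$ be a corresponding eigenvector, and put $u=\sigma\varphi+R\varphi$. We have
$$Pu=\sigma(1+\sigma)\varphi\ne0,\qquad Ru=(1+\sigma)R\varphi,$$
and so $\big(P-(I-R)\big)u=\sigma u$. As $I-R=U^*(I-P)U$ and $0<\sigma<1$, the opening remark applies.

(b) Let $P'$ be the cutoff of a half-space and let $R=U^*P'U$. If $R$ commutes with every cutoff, then $R$ is itself a cutoff. Take unit vectors $u_1$ and $u_0$ in its range and kernel. They have disjoint supports, and so do $Uu_1$ and $Uu_0$. The orthonormal pair $(u_1\pm u_0)/\sqrt2$ then serves for every $n$.

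Otherwise, choose a cutoff $P$ that does not commute with $R$. Lemma \ref{lem:twoproj} provides a number $\la$ with $0<|\la|<1$ and unit vectors $u_n$ such that
$$(P-R-\la)u_n\to0,\qquad p_n:=\|Pu_n\|^2\to\frac{1+\la}2\in(0,1).$$
Discarding finitely many indices, we may define
$$v_n:=\frac{(P-p_n)u_n}{\sqrt{p_n(1-p_n)}},\qquad v_n':=\frac{(R+\la-p_n)u_n}{\sqrt{p_n(1-p_n)}}.$$
Then $u_n,v_n$ are orthonormal and $\|v_n-v_n'\|_2\to0$. The functions
$$f_n:=(u_n+iv_n)/\sqrt2,\qquad g_n:=(u_n-iv_n)/\sqrt2$$
are orthonormal too. Since $v_n$ is the product of $u_n$ and a real function, we have $|f_n|=|g_n|$. Since $Uv_n'$ is the product of $Uu_n$ and a real function, we have $|U(u_n+iv_n')|=|U(u_n-iv_n')|$. Therefore
$$\big\||Uf_n|-|Ug_n|\big\|_2\le\sqrt2\,\|v_n-v_n'\|_2\to0,$$
as claimed. \qed

\section{Proof of Theorem \ref{thm:observables}}

We start with the negative statements, all of which follow from Lemma \ref{lem:multiplier}.

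Suppose that $A$ has an eigenvector $u$, and let $B$ be self-adjoint. Assume first that some spectral projection $R$ of $B$ sends $u$ outside $\C u$, and put $v=Ru$. For a spectral projection $P$ of $A$, the vector $Pu$ is $0$ or $u$, so $\langle Pu,v\rangle$ is $0$ or $\|Ru\|^2$. For a spectral projection $P$ of $B$, we have $\langle Pu,v\rangle=\|RPu\|^2$. Thus (ii.1) holds. If there is no such $R$, then every spectral projection of $A$ or $B$ maps $u$ into $\C u$, and (ii.1) holds with any nonzero $v$ orthogonal to $u$. This proves the last assertion of the theorem. Every copy of $A$ has an eigenvalue as well, so $\kappa(A)\ge3$ in case (b).

In case (a), each copy of $A$ has a spectral projection $P\ne0,I$, and $Pu$ is not a multiple of $u$ for a suitable $u$. Hence $\kappa(A)\ge2$.

In case (c), finitely many copies of $A$ have only finitely many spectral projections. Fix $u\ne0$. The conditions $\mathrm{Im}\,\langle Pu,v\rangle=0$ form a finite system of real-linear equations for $v$, so they have a solution outside $\R u$. This proves (c).

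We turn to the upper bound in case (a). Take $J$ and $K$ from Lemma \ref{lem:model}, take $U=e^{itH}$ from Theorem \ref{thm:main}, and put $V=J^*UJ$. Then $\|V-I\|<4|t|$, which is as small as we wish. Suppose that a trace class operator $Q$ annihilates the spectral projections of $A$ and $V^*AV$. It then annihilates all bounded Borel functions of these two operators, since such functions are uniform limits of simple ones. In particular,
$$\tr\left(QJ^*Z_nJ\right)=0=\tr\left(QJ^*U^*Z_nUJ\right),\qquad n=1,2,\dots.$$
Theorem \ref{thm:main} gives $JQJ^*=0$. Thus $A$ and $V^*AV$ determine all states.

It remains to prove the upper bound in case (b). Because the spectrum is infinite, there are infinitely many pairwise disjoint open sets that meet it. Adding the rest of $\R$ to the first of them, we obtain nonzero, mutually orthogonal spectral projections $P_1,P_2,\dots$ of $A$ whose sum is $I$. Put
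$$\HH_m:=(P_1+\dots+P_m)\HH,$$
and pick a unit vector $e_m$ in the range of each $P_m$. The union of the $\HH_m$ is dense in the separable space $\HH$. We can therefore choose unit vectors $y_m\in\HH_{m-1}$, $m\ge2$, so that every unit vector of $\HH$ is the limit of a subsequence of $(y_m)$.

Given $0<\delta<1$, let $\theta_m:=\delta\,2^{-3^m}$. Then
\begin{equation}\label{eqn:theta}
\sum_{m\ge2}\theta_m<\delta\qquad\text{and}\qquad\sum_{j>m}\theta_j=o(\theta_m^2).
\end{equation}
For $m\ge2$, let $R_m^\pm$ be the unitary operator given by
$$R_m^\pm e_m=(\cos\theta_m)e_m\pm(\sin\theta_m)y_m,\qquad R_m^\pm y_m=\mp(\sin\theta_m)e_m+(\cos\theta_m)y_m,$$
and equal to the identity on $\{e_m,y_m\}^\perp$. Since $\|R_m^\pm-I\|\le\theta_m$, the products
$$V_m^\pm:=R_m^\pm R_{m-1}^\pm\cdots R_2^\pm$$
converge in norm to unitary operators $V^\pm$. By \eqref{eqn:theta},
$$\|V^\pm-I\|<\delta\qquad\text{and}\qquad\|V^\pm-V_m^\pm\|=o(\theta_m^2).$$

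As in Section 5, the earlier factors drop out exactly. For $j<m$, the vectors $e_j$ and $y_j$ lie in $\HH_{m-1}$, so $R_j^\pm P_m=P_m$. Consequently,
\begin{equation}\label{eqn:vpv}
V^\pm P_m(V^\pm)^*=R_m^\pm P_m(R_m^\pm)^*+o(\theta_m^2)
\end{equation}
in the operator norm. The range of $P_m-e_m\otimes e_m$ is orthogonal to $e_m$ and $y_m$, and is therefore fixed by $R_m^\pm$. Adding the two versions of \eqref{eqn:vpv}, we see that the terms involving $e_m\otimes y_m$ and $y_m\otimes e_m$ cancel, leaving
\begin{multline}\label{eqn:second}
V^+P_m(V^+)^*+V^-P_m(V^-)^*-2P_m\\
=2\sin^2\theta_m\,\left(y_m\otimes y_m-e_m\otimes e_m\right)+o(\theta_m^2).
\end{multline}

Now let $Q$ be a trace class operator that annihilates the spectral projections of $A$, $V^+A(V^+)^*$ and $V^-A(V^-)^*$. It annihilates the left-hand side of \eqref{eqn:second}, so
$$\langle Qy_m,y_m\rangle-\langle Qe_m,e_m\rangle\to0.$$
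Also, $\langle Qe_m,e_m\rangle\to0$, because $Q$ is compact and the $e_m$ are orthonormal. By the choice of the $y_m$, it follows that $\langle Qy,y\rangle=0$ for every unit vector $y$. Hence $Q=0$, and the three copies determine all states. \qed

\begin{thebibliography}{99}

\bibitem{BCMN} A. S. Bandeira, J. Cahill, D. G. Mixon and A. A. Nelson, {\it Saving phase: injectivity and stability for phase retrieval}, Appl. Comput. Harmon. Anal. {\bf 37} (2014), 106--125.

\bibitem{BL} P. Busch and P. J. Lahti, {\it The determination of the past and the future of a physical system in quantum mechanics}, Found. Phys. {\bf 19} (1989), 633--678.

\bibitem{CHST1} C. Carmeli, T. Heinosaari, J. Schultz and A. Toigo, {\it Nonuniqueness of phase retrieval for three fractional Fourier transforms}, Appl. Comput. Harmon. Anal. {\bf 39} (2015), 339--346.

\bibitem{CHST2} C. Carmeli, T. Heinosaari, J. Schultz and A. Toigo, {\it How many orthonormal bases are needed to distinguish all pure quantum states?}, Eur. Phys. J. D {\bf 69} (2015), 179.

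\bibitem{CH} J. V. Corbett and C. A. Hurst, {\it Are wave functions uniquely determined by their position and momentum distributions?}, J. Austral. Math. Soc. Ser. B {\bf 20} (1978), 182--201.

\bibitem{dLR} K. de Leeuw and W. Rudin, {\it Extreme points and extremum problems in $H_1$}, Pacific J. Math. {\bf 8} (1958), 467--485.

\bibitem{Dy} K. M. Dyakonov, {\it Lacunary polynomials in $L^1$: geometry of the unit sphere}, Adv. Math. {\bf 381} (2021), 107607.

\bibitem{FOPT} D. Freeman, T. Oikhberg, B. Pineau and M. A. Taylor, {\it Stable phase retrieval in function spaces}, Math. Ann. {\bf 390} (2024), 1--43.

\bibitem{GKR} P. Grohs, S. Koppensteiner and M. Rathmair, {\it Phase retrieval: uniqueness and stability}, SIAM Rev. {\bf 62} (2020), 301--350.

\bibitem{Hal} P. R. Halmos, {\it Two subspaces}, Trans. Amer. Math. Soc. {\bf 144} (1969), 381--389.

\bibitem{HMW} T. Heinosaari, L. Mazzarella and M. M. Wolf, {\it Quantum tomography under prior information}, Comm. Math. Phys. {\bf 318} (2013), 355--374.

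\bibitem{Jam} P. Jaming, {\it Uniqueness results in an extension of Pauli's phase retrieval problem}, Appl. Comput. Harmon. Anal. {\bf 37} (2014), 413--441.

\bibitem{JR} P. Jaming and M. Rathmair, {\it Uniqueness of phase retrieval from three measurements}, Adv. Comput. Math. {\bf 49} (2023), 47.

\bibitem{MP} B. Z. Moroz and A. M. Perelomov, {\it On a problem posed by Pauli}, Theoret. and Math. Phys. {\bf 101} (1994), 1200--1204.

\bibitem{Pau} W. Pauli, {\it Die allgemeinen Prinzipien der Wellenmechanik}, in: Handbuch der Physik, vol. 24, Springer, Berlin, 1933.

\bibitem{TIK} M. Takeda, H. Ina and S. Kobayashi, {\it Fourier-transform method of fringe-pattern analysis for computer-based topography and interferometry}, J. Opt. Soc. Amer. {\bf 72} (1982), 156--160.

\bibitem{Tea} M. R. Teague, {\it Deterministic phase retrieval: a Green's function solution}, J. Opt. Soc. Amer. {\bf 73} (1983), 1434--1441.

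\bibitem{Vog} A. Vogt, {\it Position and momentum distributions do not determine the quantum mechanical state}, in: Mathematical Foundations of Quantum Theory (A. R. Marlow, ed.), Academic Press, New York, 1978, 365--372.

\end{thebibliography}

\end{document}
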